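# Spectral asymptotics for spectral triples by the method of moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the spectral asymptotics, the semiclassical Weyl law and the noncommutative Tauberian theorem of McDonald, Sukochev and Zanin. The function $\operatorname{Tr}(A^zB^z)$ is the Mellin transform of a positive measure whether or not $A$ and $B$ commute, so the classical Wiener–Ikehara theorem applies to it directly. We then compare this measure with the eigenvalue distribution using integer moments. The proof works for every $p>0$ and needs no regularity assumption. It also shows that the asymptotics hold if and only if the localized heat traces have a leading term.

## 1. Introduction

### The theorems

Let $\mu(t,T)=\inf\{\|T-F\|:\operatorname{rank}F\le t\}$. We write $T\in\mathcal L_{p,\infty}$ if $\mu(t,T)=O(t^{-1/p})$, and $T\in(\mathcal L_{p,\infty})_0$ if $\mu(t,T)=o(t^{-1/p})$. For self-adjoint $T$, put $T_\pm=\frac12(|T|\pm T)$.

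A *spectral triple* $(\mathcal A,H,D)$ consists of a self-adjoint operator $D$ on a Hilbert space $H$ and a $*$-algebra $\mathcal A\ni1$ of bounded operators that preserve $\operatorname{dom}D$ and have bounded commutators with $D$. It is *$p$-summable* if $(1+D^2)^{-1/2}\in\mathcal L_{p,\infty}$. The norm closure of $\mathcal A$ is denoted by $\overline{\mathcal A}$.

Let $A,B\ge0$ be bounded, with $B\in\mathcal L_{p,\infty}$. We say that $(A,B)$ *satisfies* (T) *with constant $c$* if
$$
\operatorname{Tr}(A^zB^z)-\frac{c}{z-p},\qquad \operatorname{Re}z>p,
$$
extends continuously to $\operatorname{Re}z\ge p$.

**Theorem A.** *Let $p>0$, let $(\mathcal A,H,D)$ be a $p$-summable spectral triple, and put $B=(1+D^2)^{-1/2}$. Suppose that for every $0\le a\in\mathcal A$ the pair $(a,B)$ satisfies* (T) *with some constant. Then:*

(i) *For every $0\le b\in\overline{\mathcal A}$, the following limit exists:*
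$$\tau(b):=\lim_{t\to\infty}t\,\mu(t,B^{p/2}bB^{p/2}).$$

(ii) *For every $a=a^*\in\overline{\mathcal A}$ and $r>0$,*
$$\lim_{t\to\infty}t\,\mu\big(t,(B^{r/2}aB^{r/2})_\pm\big)^{p/r}=\tau(a_\pm^{p/r}).$$

(iii) *For every $V=V^*\in\overline{\mathcal A}$ and $\lambda\in\mathbb R$,*
$$\lim_{h\downarrow0}h^p\operatorname{Tr}\mathbf 1_{(-\infty,\lambda)}(h^2D^2+V)=\tau\big((V-\lambda)_-^{p/2}\big).$$

**Theorem B.** *Let $p>0$ and let $A,B\ge0$ be bounded, with $B\in\mathcal L_{p,\infty}$ and $[B,A]\in(\mathcal L_{p,\infty})_0$. If $(A,B)$ satisfies* (T) *with constant $c$, then for every $r>0$,*
$$\lim_{t\to\infty}t\,\mu(t,B^{r/2}A^rB^{r/2})^{p/r}=\frac cp .$$

### Previous results

McDonald, Sukochev and Zanin [MSZ, Theorems 1.2, 1.3, 1.5] proved Theorem A, with $r=p$ in (ii), under two further assumptions: $p>2$, and $[|D|,a]$ is bounded for all $a\in\mathcal A$.

They deduced it from their Tauberian theorem [MSZ, Theorems 3.3, 3.9]. This is Theorem B for $r=1$ and $r=p$, under the assumptions $p>2$ and $[B,A^{1/2}]\in\mathcal L_{p/2,\infty}$. The latter assumption implies ours by the Leibniz rule. For $r=1$ they use $A^{1/2}BA^{1/2}$, which has the same nonzero eigenvalues as $B^{1/2}AB^{1/2}$.

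Their proof applies the Wiener–Ikehara theorem to $\operatorname{Tr}\big((A^{1/2}BA^{1/2})^z\big)$. It must therefore continue the difference
$$\operatorname{Tr}\big((A^{1/2}BA^{1/2})^z\big)-\operatorname{Tr}(A^zB^z)\tag{1}$$
to the line $\operatorname{Re}z=p$. This uses an integral representation for differences of complex powers [CSZ, SZ], the Potapov–Sukochev theorem on operator Lipschitz functions [PS], and estimates in Lorentz ideals. Further results on operator ideals are needed to change exponents and to take positive parts.

Ponge [P1, P2] recently simplified and generalized this work. He removed both extra assumptions on the spectral triple and treated all $r>0$. He derives the asymptotics from a Weyl law for the operators $aD^2a$, called Condition (W), and shows that (W) follows from zeta function or heat trace conditions. His Tauberian argument also continues a difference of the form (1). It combines the same integral representation with a factorization of $[|D|^{-\alpha},a]$ obtained from double operator integrals.

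### What is new

The main contribution is the proof in Sections 2 and 3. It never considers (1), and it uses no double operator integrals, operator Lipschitz estimates or integral representations. Changing exponents and taking positive parts both reduce to the scalar equivalence
$$\beta^rx>h^r\iff\beta x_+^{1/r}>h\qquad(\beta\ge0,\ h>0,\ x\in\mathbb R).\tag{2}$$

Two statements are also new, to my knowledge. The first is Theorem B for all $p>0$ under the weaker commutator condition. The second is the necessary and sufficient condition in Theorem C of Section 4, which is not needed for Theorems A and B. We do not recover the continuation of (1) or the sharp commutator estimates of [P1, P2], since the proof bypasses them.

Several ingredients are borrowed. Comparison of moments is the classical method for Szegő limit theorems; see [W], and [HM] for spectral triples. The resolvent argument in Lemma 2 is standard for the asymptotic morphisms of Connes and Higson [CH]. Splitting errors into small norm and small rank is familiar from Toeplitz matrix theory [Ty]. Lemmas 4 and 5 are the usual Birman–Solomyak and Birman–Schwinger arguments, and we include their proofs.

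### Classical tools

Besides the spectral theorem and the Stone–Weierstrass theorem, the proofs of Theorems A and B use the following three facts.

**Min–max principle** [BS]. For compact self-adjoint $T$ and $s>0$, let $n(s,T)$ be the number of eigenvalues greater than $s$. It is the largest dimension of a subspace on which the form of $T-s$ is positive definite. Hence $n(s,T)$ is monotone in $T$, and
$$n(s+t,S+T)\le n(s,S)+n(t,T).\tag{3}$$
If the forms of $S$ and $T$ agree on a subspace of codimension $d$, then $|n(s,S)-n(s,T)|\le d$. Negative eigenvalues of a lower semibounded operator with compact resolvent are counted in the same way, using subspaces of its form domain. Since $n(\cdot,T)$ and $\mu(\cdot,T_+)$ are generalized inverses, for $q>0$ and $0\le L<\infty$ we have
$$\lim_{s\downarrow0}s^qn(s,T)=L\iff\lim_{t\to\infty}t\,\mu(t,T_+)^q=L.\tag{4}$$

**Hölder's inequality** [BS]. If $G\ge0$ and $X_0,\dots,X_m$ are bounded, then
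$$\|X_0GX_1G\cdots GX_m\|_1\le\operatorname{Tr}(G^m)\prod_{i=0}^m\|X_i\|.\tag{5}$$

**Wiener–Ikehara theorem** [K, Chapter III]. Let $p>0$, and let $\sigma$ be a positive measure on $(0,\infty)$ with bounded support. Suppose that $\int x^z\,d\sigma(x)$ converges absolutely for $\operatorname{Re}z>p$, and that $\int x^z\,d\sigma(x)-c/(z-p)$ extends continuously to $\operatorname{Re}z\ge p$. Then $h^p\sigma((h,\infty))\to c/p$ as $h\downarrow0$. The value $c=0$ is allowed.

## 2. Two counting functions

In this section $B$ is any positive operator in $\mathcal L_{p,\infty}$. Fix an orthonormal eigenbasis, $Be_j=\beta_je_j$, and a constant $C$ such that
$$n(h,B)\le Ch^{-p}\qquad(h>0).\tag{6}$$
For bounded operators $a=a^*$ and $b\ge0$, and for $r,h>0$, define
$$
N_r(a,h)=n(h^r,B^{r/2}aB^{r/2}),\qquad
M(b,h)=\sum_j\big\langle\mathbf 1_{(h,\infty)}(\beta_jb)e_j,e_j\big\rangle .
$$
Only indices with $\beta_j\|b\|>h$ contribute to $M$, so $h^pM(b,h)\le C\|b\|^p$. Let $\overline\ell(b)$ and $\underline\ell(b)$ be the upper and lower limits of $h^pM(b,h)$ as $h\downarrow0$. When they agree, we write $\ell(b)$ for their common value. By (2),
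$$M(a_+^{1/r},h)=\sum_j\big\langle\mathbf 1_{(h^r,\infty)}(\beta_j^ra)e_j,e_j\big\rangle.\tag{7}$$

If $a$ commutes with $B$, then (7) equals $N_r(a,h)$. We show that (T) determines the asymptotics of $M$, and that asymptotic commutation suffices to transfer them to $N_r$.

**Lemma 1.** *If $(b,B)$ satisfies* (T) *with constant $c$, then $\ell(b)$ exists and equals $c/p$.*

*Proof.* The formula $\sigma(E)=\sum_j\langle\mathbf 1_E(\beta_jb)e_j,e_j\rangle$ defines a positive measure on $(0,\infty)$ with bounded support, and $\sigma((h,\infty))=M(b,h)$. For $\operatorname{Re}z>p$ we have, with absolute convergence,
$$\int x^z\,d\sigma(x)=\sum_j\beta_j^z\langle b^ze_j,e_j\rangle=\operatorname{Tr}(b^zB^z).$$
Apply the Wiener–Ikehara theorem. ∎

Call a family of operators $(X_h)_{h>0}$ *negligible* if, for every $\varepsilon>0$, there are operators $F_h$ with
$$\operatorname{rank}F_h=o(h^{-p})\quad\text{and}\quad\|X_h-F_h\|\le\varepsilon\quad\text{for all small }h.$$
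Negligibility is preserved by sums, by left or right multiplication by uniformly bounded families, and by norm limits that are uniform in $h$.

Let $\mathcal C$ be the set of bounded operators $a$ such that $[g(B/h),a]$ is negligible for every real continuous function $g$ on the compact interval $[0,\infty]$. By the Leibniz rule and the preceding remarks, $\mathcal C$ is a norm-closed unital algebra.

**Lemma 2.**

(a) *If $B=(1+D^2)^{-1/2}$ for a $p$-summable spectral triple, then $\overline{\mathcal A}\subset\mathcal C$.*

(b) *If $a$ is bounded and $[B,a]\in(\mathcal L_{p,\infty})_0$, then $a\in\mathcal C$.*

*Proof.* For fixed $a$, the functions $g$ for which $[g(B/h),a]$ is negligible form a closed unital algebra. By Stone–Weierstrass, it suffices to check one injective $g$.

(a) Since $\mathcal C$ is closed, we may assume $a\in\mathcal A$. Take $g(y)=y^2/(1+y^2)$. Then
$$g(B/h)=(1+h^2+h^2D^2)^{-1}=Q_+Q_-,\qquad Q_\pm=\big(hD\pm i\sqrt{1+h^2}\big)^{-1}.$$
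We have $\|Q_\pm\|\le1$ and $[Q_\pm,a]=-hQ_\pm[D,a]Q_\pm$. Hence $\|[g(B/h),a]\|\le2h\|[D,a]\|\to0$.

(b) Take $g(y)=1/(1+y)$. Then
$$[g(B/h),a]=-g(B/h)\,h^{-1}[B,a]\,g(B/h).$$
The family $h^{-1}[B,a]$ is negligible, because $[B,a]$ has only $o(h^{-p})$ singular values greater than $\varepsilon h$. ∎

**Proposition 3.** *If $a=a^*\in\mathcal C$ and $r>0$, then*
$$\limsup_{h\downarrow0}h^pN_r(a,h)=\overline\ell(a_+^{1/r}),\qquad
\liminf_{h\downarrow0}h^pN_r(a,h)=\underline\ell(a_+^{1/r}).$$

*Proof.* Abbreviate $N(h)=N_r(a,h)$ and $M(h)=M(a_+^{1/r},h)$.

*Step 1: truncation.* Fix $R>0$ and put $G=\min(B/h,R)^r$. Thus $Ge_j=\gamma_je_j$, where $\gamma_j=\min(\beta_j/h,R)^r$. Define two positive measures on $\mathbb R\setminus\{0\}$ by
$$
\rho_h(E)=h^p\operatorname{Tr}\mathbf 1_E(G^{1/2}aG^{1/2}),\qquad
\sigma_h(E)=h^p\sum_j\langle\mathbf 1_E(\gamma_ja)e_j,e_j\rangle .
$$
Both are concentrated on the fixed interval $I=[-R^r\|a\|,R^r\|a\|]$.

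We have $\gamma_j=(\beta_j/h)^r$ except for $n(Rh,B)\le C(Rh)^{-p}$ indices. The forms of $G^{1/2}aG^{1/2}$ and $h^{-r}B^{r/2}aB^{r/2}$ agree on the orthogonal complement of the corresponding basis vectors. Also, each summand in (7) and in the definition of $\sigma_h$ lies in $[0,1]$. Therefore, for every $\theta>0$,
$$
\big|\rho_h((\theta^r,\infty))-h^pN(\theta h)\big|\le CR^{-p},\qquad
\big|\sigma_h((\theta^r,\infty))-h^pM(\theta h)\big|\le CR^{-p}.\tag{8}
$$

*Step 2: moments.* Fix an even integer $m>p/r$. By (6),
$$\operatorname{Tr}(G^m)=\int_0^Rrm\,y^{rm-1}n(hy,B)\,dy=O(h^{-p}).\tag{9}$$
For integers $k\ge m$,
$$\int x^k\,d\rho_h=h^p\operatorname{Tr}\big((aG)^k\big),\qquad\int x^k\,d\sigma_h=h^p\operatorname{Tr}(a^kG^k).$$
By (5) and (9), the positive measures $x^m\rho_h$ and $x^m\sigma_h$ have mass bounded uniformly in $h$.

Let $k>m$. Moving the factors $G$ to the right one step at a time expresses $(aG)^k-a^kG^k$ as a sum of $k(k-1)/2$ terms $W[G,a]W'$. Here $W$ and $W'$ are words in $a$ and $G$ that together contain $k-1\ge m$ factors $G$.

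Let $\varepsilon>0$. Since $a\in\mathcal C$, for small $h$ we can write $[G,a]=X+F$ with $\|X\|\le\varepsilon$ and $\operatorname{rank}F=o(h^{-p})$. Then $\|F\|\le2R^r\|a\|+\varepsilon$. Using (5) and (9) for the first term, we get
$$|\operatorname{Tr}(WXW')|\le C'\varepsilon h^{-p},\qquad
|\operatorname{Tr}(WFW')|\le\|WFW'\|\operatorname{rank}F=o(h^{-p}),$$
where $C'$ does not depend on $h$ or $\varepsilon$. As $\varepsilon$ is arbitrary,
$$\int x^k\,d\rho_h-\int x^k\,d\sigma_h\to0\qquad(h\downarrow0,\ k>m).\tag{10}$$

*Step 3: polynomial approximation.* Fix $0<\theta<1$ and a continuous function $\varphi$ with $\mathbf 1_{(1,\infty)}\le\varphi\le\mathbf 1_{(\theta^r,\infty)}$. On $I$, the function $x^{-m}\varphi(x)$ is a uniform limit of polynomials without constant term. Since $x^m\rho_h$ and $x^m\sigma_h$ have bounded mass, (10) gives $\int\varphi\,d\rho_h-\int\varphi\,d\sigma_h\to0$.

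Hence $\rho_h((1,\infty))\le\sigma_h((\theta^r,\infty))+o(1)$, and (8) gives
$$h^pN(h)\le\theta^{-p}(\theta h)^pM(\theta h)+2CR^{-p}+o(1).$$
The same inequality holds with $N$ and $M$ exchanged. Take upper limits, or lower limits, as $h\downarrow0$. Then let $\theta\uparrow1$ and $R\to\infty$. ∎

Combining Proposition 3 with (4), for $s=h^r$ and $q=p/r$, we obtain
$$\lim_{t\to\infty}t\,\mu\big(t,(B^{r/2}aB^{r/2})_+\big)^{p/r}=\ell(a_+^{1/r})\qquad(a=a^*\in\mathcal C),\tag{11}$$
in the sense that if either side exists, so does the other and they are equal.

## 3. Proofs of Theorems A and B

**Proof of Theorem B.** By Lemma 2(b), $A\in\mathcal C$. Since $\mathcal C$ is a closed unital algebra, $A^r\in\mathcal C$. By Lemma 1, $\ell(A)=c/p$. Apply (11) with $a=A^r$. ∎

Now let $(\mathcal A,H,D)$ be a $p$-summable spectral triple and put $B=(1+D^2)^{-1/2}$. By Lemma 2(a), Proposition 3 applies to every self-adjoint element of $\overline{\mathcal A}$. The next two lemmas do not assume (T).

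**Lemma 4.** *The set of $0\le b\in\overline{\mathcal A}$ for which $\ell(b)$ exists is norm-closed.*

*Proof.* Let $a,b\in\overline{\mathcal A}$ be positive, with $\|a-b\|\le\delta^2$ for some $\delta>0$. Then $B^{1/2}bB^{1/2}\le B^{1/2}aB^{1/2}+\delta^2B$. By (3) and (6),
$$N_1(b,(1+\delta)h)\le N_1(a,h)+C\delta^ph^{-p},$$
and the same holds with $a$ and $b$ exchanged. If $\ell(a)$ exists, Proposition 3 gives
$$\overline\ell(b)\le(1+\delta)^p\big(\ell(a)+C\delta^p\big)\le(1+\delta)^{2p}\big(\underline\ell(b)+2C\delta^p\big).$$
If $b$ lies in the closure of the set, such an $a$ exists for every $\delta>0$. Hence $\overline\ell(b)=\underline\ell(b)$. ∎

**Lemma 5.** *For $V=V^*\in\overline{\mathcal A}$, the upper and lower limits of $h^p\operatorname{Tr}\mathbf 1_{(-\infty,0)}(h^2D^2+V)$ as $h\downarrow0$ are $\overline\ell(V_-^{1/2})$ and $\underline\ell(V_-^{1/2})$.*

*Proof.* The operator $B$ maps $H$ bijectively onto $\operatorname{dom}D$, which is the form domain of $h^2D^2+V$. For $u=Bv$ we have $\|Du\|^2=\|v\|^2-\|Bv\|^2$, so
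$$h^2\|Du\|^2+\langle Vu,u\rangle=h^2\|v\|^2-\langle(-BVB+h^2B^2)v,v\rangle .$$
By min–max, $h^2D^2+V$ has exactly $n(h^2,-BVB+h^2B^2)$ negative eigenvalues. For $0<\theta<1$, monotonicity and (3) give
$$N_2(-V,h)\le n(h^2,-BVB+h^2B^2)\le N_2(-V,\theta h)+n(1-\theta^2,B^2).$$
The last term is finite and independent of $h$. Multiply by $h^p$, apply Proposition 3, and let $\theta\uparrow1$. ∎

**Proof of Theorem A.** By Lemma 1, $\ell(a)$ exists for every $0\le a\in\mathcal A$. Every $0\le b\in\overline{\mathcal A}$ is a limit of such elements: take $x^*x$ with $x\in\mathcal A$ tending to $b^{1/2}$. By Lemma 4, $\ell(b)$ therefore exists for every $0\le b\in\overline{\mathcal A}$.

Formula (11) with $r=p$ proves (i), with $\tau(b)=\ell(b^{1/p})$. Applied to $\pm a$, it proves (ii), because $\ell(a_\pm^{1/r})=\tau(a_\pm^{p/r})$. Lemma 5 applied to $V-\lambda$ proves (iii). ∎

**Remark (Connes' integral).** The operator $b^{1/2}B^pb^{1/2}$ has the same nonzero eigenvalues as $B^{p/2}bB^{p/2}$. By (i), its $j$-th eigenvalue is $(\tau(b)+o(1))/j$. Every positive normalized trace on $\mathcal L_{1,\infty}$ therefore takes the value $\tau(b)$ on it, and hence on $bB^p$. So, as in [MSZ], $\tau(b)$ is the noncommutative integral of $b\,|ds|^p$.

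**Remark (the commutator condition).** In Theorem B one cannot replace $(\mathcal L_{p,\infty})_0$ by $\mathcal L_{p,\infty}$. Let $P,Q$ be rank-one projections on $\mathbb C^2$ with $\operatorname{Tr}(PQ)=\frac12$. Put $A=\bigoplus_{j\ge1}P$ and $B=\bigoplus_{j\ge1}j^{-1/p}Q$. Then $\operatorname{Tr}(A^zB^z)=\frac12\zeta(z/p)$, so $c/p=\frac12$. The limit in Theorem B is instead $2^{-p/r}$, which is different when $r\ne p$.

## 4. A necessary and sufficient condition

The same argument identifies exactly when the conclusions of Theorem A hold. Put $P_h=\mathbf 1_{(h,\infty)}(B)$ and $\omega_h(a)=h^p\operatorname{Tr}(aP_h)$. By (6), $|\omega_h(a)|\le C\|a\|$.

**Theorem C.** *For a $p$-summable spectral triple with $p>0$, the following are equivalent.*

(a) *Conclusion* (i) *of Theorem A holds.*

(b) *For every $a\in\mathcal A$, the limit $\omega(a)=\lim_{h\downarrow0}\omega_h(a)$ exists.*

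(c) *For every $a\in\mathcal A$, the limit $\lim_{t\downarrow0}t^{p/2}\operatorname{Tr}(ae^{-tD^2})$ exists.*

(d) *For every $0\le a\in\mathcal A$ that is invertible on $H$, the limit $\lim_{h\downarrow0}h^p\operatorname{Tr}\mathbf 1_{[0,h^{-2})}(aD^2a)$ exists.*

*In that case* (ii) *and* (iii) *also hold, and $\tau$ extends to a positive linear functional on $\overline{\mathcal A}$. The limits in* (b), (c) *and* (d) *are $\tau(a)$, $\Gamma(1+\frac p2)\tau(a)$ and $\tau(a^{-p})$, respectively.*

*Proof.* By (11), condition (a) says that $\ell(b)$ exists for every $0\le b\in\overline{\mathcal A}$. This is all that was used to prove (ii) and (iii).

(a)⇔(d). Substitute $w=au$ in the form $h^2\|Dau\|^2-\|u\|^2$. This shows that the trace in (d) counts the negative eigenvalues of $h^2D^2-a^{-2}$. By Lemma 5, the limit in (d) exists exactly when $\ell(a^{-1})$ does, and then they are equal. The elements $a^{-1}$ are dense in the positive cone of $\overline{\mathcal A}$, so Lemma 4 gives the equivalence.

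(b)⇔(c). We use Karamata's theorem and its Abelian converse [K, Chapter IV]. If $\nu$ is a positive measure on $[0,\infty)$ with finite Laplace transform and $L\ge0$, then
$$\lim_{x\to\infty}x^{-p/2}\nu([0,x))=L\iff\lim_{t\downarrow0}t^{p/2}\int e^{-tx}\,d\nu(x)=\Gamma(1+\tfrac p2)L.$$
Since $\mathcal A$ is spanned by its positive elements, we may assume $a\ge0$. Take $\nu(E)=\operatorname{Tr}(a\mathbf 1_E(D^2))$, and note that $P_h=\mathbf 1_{[0,h^{-2}-1)}(D^2)$ for $h<1$.

(b)⇒(a). The uniform bound on $\omega_h$ shows that $\omega_h$ converges pointwise on $\overline{\mathcal A}$ to a positive functional $\omega$. Fix $0\le b\in\overline{\mathcal A}$ and $\delta>0$. Choose a finite continuous partition of unity $(f_i)$ on $[0,\|b\|]$, with $f_i$ supported in $[x_i,x_i+\delta]$ and $x_i\ge0$. For $0\le x\le\|b\|$,
$$\sum_if_i(x)\mathbf 1_{\{\beta_jx_i>h\}}\le\mathbf 1_{\{\beta_jx>h\}}\le\sum_if_i(x)\mathbf 1_{\{\beta_j(x_i+\delta)>h\}}.$$
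Substitute $b$ for $x$, take the expectation in $e_j$, and sum over $j$. Since $h^p\operatorname{Tr}(f_i(b)P_{h/y})\to y^p\omega(f_i(b))$ for $y>0$, we obtain
$$\omega\Big(\sum_ix_i^pf_i(b)\Big)\le\underline\ell(b)\le\overline\ell(b)\le\omega\Big(\sum_i(x_i+\delta)^pf_i(b)\Big).$$
Both sums tend to $b^p$ in norm as $\delta\downarrow0$. Thus $\ell(b)=\omega(b^p)$. This proves (a) and shows that $\tau=\omega$ on positive elements.

(a)⇒(b). We may assume $0\le a\le1$. For $0\le b\in\overline{\mathcal A}$, put
$$\Phi(b,h)=\int_h^\infty M(b,s)\,\frac{ds}s=\sum_j\langle\log_+(\beta_jb/h)e_j,e_j\rangle .$$
Rescaling $s$ and using dominated convergence gives $h^p\Phi(b,h)\to\ell(b)/p$. For $u\in\mathbb R$, $0\le x\le1$ and $\varepsilon>0$,
$$\varepsilon x\,\mathbf 1_{\{u>0\}}\le(u+\varepsilon x)_+-u_+\le\varepsilon x\,\mathbf 1_{\{u>-\varepsilon\}}.$$
Put $u=\log(\beta_j/h)$, substitute $a$ for $x$, take the expectation in $e_j$, and sum over $j$. This gives
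$$\varepsilon\operatorname{Tr}(aP_h)\le\Phi(e^{\varepsilon a},h)-\Phi(1,h)\le\varepsilon\operatorname{Tr}(aP_{e^{-\varepsilon}h}).$$
Consequently
$$\limsup_{h\downarrow0}\omega_h(a)\le\frac{\ell(e^{\varepsilon a})-\ell(1)}{p\varepsilon}\le e^{p\varepsilon}\liminf_{h\downarrow0}\omega_h(a).$$
Letting $\varepsilon\downarrow0$ proves (b). ∎

When $\tau\ne0$, statement (d) with limit $\tau(a^{-p})$ is Ponge's Condition (W). His heat trace criterion for (W) in [P1, P2] assumes asymptotics with a power-saving remainder, on a holomorphically closed Fréchet algebra containing $\mathcal A$. Theorem C shows that the leading term on $\mathcal A$ alone is both sufficient and necessary.
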